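\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\alf}{\mathsf{alph}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\down}{{\downarrow}}

\title{The $\FO^2$ alternation hierarchy is decidable\\
for every finite class of infix predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Two-variable first-order logic over finite words can be equipped with
predicates which test whether the factor between two positions belongs to a
given regular language. Suppose that these languages form a finite Boolean
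algebra closed under quotients. We show that membership, separation and
covering are then decidable for all levels and half levels of the quantifier
alternation hierarchy. The trivial algebra gives the decidability theorem of
Kufleitner and Weil for $\FO^2[<]$. The alphabet testable languages give the
hierarchy of two-variable logic with between predicates.

We also show that finiteness cannot be replaced by decidability: there is a
class of languages with decidable covering for which membership in the second
level is undecidable.
\end{abstract}

\section{Introduction}

Th\'erien and Wilke~\cite{TW} proved that definability in the two-variable
logic $\FO^2[<]$ is decidable. Counting quantifier blocks divides this logic
into levels $\FO^2_m[<]$, which were described combinatorially by Weis and
Immerman~\cite{WI} and algebraically by Straubing~\cite{St}. Kufleitner and
Weil~\cite{KW}, and independently Krebs and Straubing~\cite{KS}, showed that
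every level has decidable membership.

This theorem has been extended in two directions. One is to ask more of the
same logic. Membership is decidable for the half levels
$\Sigma^2_m[<]$~\cite{FKL}, and the more general separation and covering
problems were solved by Henriksson and Kufleitner~\cite{HK} and by
Place~\cite{Pl}. The other is to add predicates, such as the
successor~\cite{KL,PZsuc} or modular predicates~\cite{DP,PRW}. The most
general result of this kind is due to Place~\cite{Pl}. It gives membership at
all levels, with or without successor, when one may test prefixes against a
class of group languages with decidable separation.

All these logics arise from one construction: choose a class $\calC$ of
regular languages, and allow formulas to test whether the factor between two
positions lies in a language of $\calC$. In the cases above such tests reduce
to order, successor and unary predicates. This is no longer so for the
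\emph{between} predicates ``the letter $a$ occurs between $x$ and $y$'' of
Krebs, Lodaya, Pandya and Straubing~\cite{KLPS}. With them, two variables
suffice to define languages of arbitrarily large dot-depth. Place and Zeitoun
decided membership in the \emph{full} two-variable logic whenever $\calC$ has
decidable separation~\cite{PZtl}, covering for the full logic with between
predicates~\cite{PZnav}, and covering for the \emph{first} level when $\calC$
is finite~\cite{PZdd2}. To our knowledge the higher levels have remained open,
even for membership and between predicates. The recent preprint~\cite{DD} on
the dot-depth hierarchy concerns formulas with arbitrarily many variables, and
we do not use it.

We prove that, for every finite $\calC$, all levels and half levels have
decidable membership, separation and covering (Theorem~\ref{thm:main}). In
view of~\cite{Pl,PZtl}, one would like to obtain membership at all levels
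assuming only that $\calC$ has decidable separation. We prove that this is
impossible, even if $\calC$ has decidable covering (Theorem~\ref{thm:undec}).

The algorithm computes a finite \emph{model} of the preorders associated with
the levels. Models play the role of the chains of~\cite{PZhigh} and the
conelikes of~\cite{HK}, and they exist by Kruskal's theorem. To compute them,
we cut words into simpler factors and regard these as letters. Related
reductions to the logic with successor appear in~\cite{KLPS,PZnav}. When
alternations are counted, the new letters carry a sequence of preorders, and
the usual elimination of the successor~\cite{PZsuc} does not apply. We replace
it by an argument on tilings. For the order alone we use the factorizations
underlying~\cite{WI,St,KS,KW}, and ideals of the subword order as in~\cite{GS}.

\section{Preliminaries}

The \emph{positions} of a word $u$ are $0,\dots,|u|+1$, and $u_p$ is the letter
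at position $p$. The \emph{endpoints} $0$ and $|u|+1$ carry special symbols
$\vdash$ and $\dashv$. We write $u(p,q)$, $u[p,q)$, etc.\ for the factors on
the indicated intervals, and $\alf(u)$ for the set of letters of $u$.

\subsection{Logic with infix predicates}

Let $A$ be a finite alphabet and $\eta\colon A^*\to N$ a morphism to a finite
monoid. The logic $\FO^2[\eta]$ has two variables, constants $\min$ and $\max$
for the endpoints, equality, order, the letter predicates, and for each
$s\in N$ the predicate ``$x<y$ and $\eta(u(x,y))=s$''. Let $\FO^2_0[\eta]$ be
the set of quantifier-free formulas. For $m\ge1$, $\Sigma^2_m[\eta]$ is the
closure of $\FO^2_{m-1}[\eta]$ under $\vee$, $\wedge$ and $\exists$, and
$\FO^2_m[\eta]$ is the Boolean closure of $\Sigma^2_m[\eta]$. The negations of
$\Sigma^2_m[\eta]$-formulas form $\Pi^2_m[\eta]$. The same symbols denote the
corresponding classes of languages. For trivial $\eta$ the constants can be
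eliminated and we get $\FO^2_m[<]$. The morphism $\alf\colon A^*\to2^A$ gives
the between predicates.

A \emph{prevariety} $\calC$ is a Boolean algebra of regular languages closed
under quotients. We let $\FO^2_m[\calC]$ be the union of the $\FO^2_m[\eta]$
over all $\eta$ recognizing only languages of $\calC$, and similarly for
$\Sigma^2_m$. If $\calC$ is finite, a single $\eta$ suffices.

The \emph{covering problem} for a class asks, given regular languages
$L_0,\dots,L_r$, whether $L_0$ is contained in a finite union of languages of
the class, each disjoint from at least one of $L_1,\dots,L_r$.
\emph{Separation} is the case $r=1$. \emph{Membership} is the case where, in
addition, $L_1$ is the complement of $L_0$.

\subsection{Structures and models}

Fix $m$. A \emph{structure} is a set $X$ with a colouring by a finite set and
with preorders $\preceq_1,\dots,\preceq_m$ such that $x\preceq_{j+1}y$ implies
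$x\equiv_jy$. Here $\equiv_j$ is the equivalence associated with $\preceq_j$.
We always assume that $\equiv_m$ has finite index. Identifying
$\equiv_m$-equivalent points of the same colour gives a finite structure, and
we pass to this quotient when convenient.

We write $X\to Y$ if there is a \emph{homomorphism}, that is, a map preserving
colours and preorders. A \emph{simulation} is a relation $S\subseteq X\times Y$
between points of equal colour such that every $x\in X$ is related to some
$y$, and
\[
x\mathrel Sy,\quad x\preceq_jx'\qquad\Longrightarrow\qquad
x'\mathrel Sy'\ \text{ for some } y'\succeq_jy .
\]
We write $X\sqsubseteq Y$ if there is a simulation. This relation is
transitive, and $X\to Y$ implies $X\sqsubseteq Y$.

\begin{lemma}\label{lem:wqo}
Let $X_1,X_2,\dots$ be structures with the same set of colours. There are an
index $i$ and a finite structure $Y$ such that $X_i\sqsubseteq Y$, and
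$Y\to X_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
For $m=0$, call every finite structure \emph{tree-like}. For $m\ge1$, call a
finite structure tree-like if its $\equiv_1$-classes form a forest under
$\preceq_1$, with the roots minimal, and each class is tree-like for
$\preceq_2,\dots,\preceq_m$.

Tree-like structures are well-quasi-ordered by $\to$. For $m=0$ only the set of
colours matters. For $m\ge1$ we use Kruskal's theorem~\cite{Kr}: finite forests
labelled in a well-quasi-order are well-quasi-ordered by embeddings which
preserve ancestors and increase labels. Label each node by its class. Such an
embedding then yields a homomorphism.

For every finite $X$ there is a tree-like $U$ with $X\sqsubseteq U\to X$.
Indeed, choose by induction such a $U_c$ for each $\equiv_1$-class $c$. The
nodes of $U$ are the strict chains $c_1\prec_1\dots\prec_1c_t$ of classes,
ordered by extension, and this node carries a copy of $U_{c_t}$. Clearly
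$U\to X$. Relate $x\in c$ to the points simulating it in all copies of $U_c$. A
step inside $c$ is answered in the same copy, and a step leaving $c$ by
extending the chain.

Choose such a $U_n$ for each $X_n$. There is an infinite subsequence
$U_{n_1}\to U_{n_2}\to\cdots$, and we take $Y=U_{n_1}$.
\end{proof}

A \emph{tower} is a sequence $(W_k)_{k\ge1}$ of structures on the same coloured
set, whose preorders decrease as $k$ grows. A finite structure $Y$ is
\emph{realizable} if $Y\to W_k$ for all $k$. It is a \emph{model} of the tower
if moreover $W_k\sqsubseteq Y$ for some $k$. By Lemma~\ref{lem:wqo}, every
tower has a model. Models are preserved by merging colours, by restricting to
the points with colours in a given set, and by finite disjoint unions. Two
towers have the same models if every member of either one receives a
homomorphism from some member of the other.

\subsection{Embeddings}

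Let the alphabet $X$ be a structure, and let $\eta\colon X^*\to N$ be a
morphism to a finite monoid such that $x\preceq_1y$ implies $\eta(x)=\eta(y)$.
The symbols $\vdash$ and $\dashv$ are related only to themselves. On an
ordinary alphabet $A$, all preorders are equality.

We define preorders $\preceq_{j,k}$, with equivalences $\equiv_{j,k}$, on words
with a distinguished position. For $j=0$ all pairs are related. Let
$1\le j\le m$. A \emph{$(j,k)$-embedding} into $v$ of a set $P$ of positions of
$u$ is a strictly increasing map $h$ from $P\cup\{0,|u|+1\}$ to the positions
of $v$ such that
\[
u_p\preceq_jv_{h(p)},\qquad (u,p)\equiv_{j-1,k}(v,h(p)),\qquad
\eta(u(p,p'))=\eta(v(h(p),h(p')))
\]
for all $p$, respectively all $p<p'$, in its domain. We put
$(u,p)\preceq_{j,k}(v,q)$ if, whenever $|P|\le k$, the set $P\cup\{p\}$ has a
$(j,k)$-embedding which sends $p$ to $q$. Finally, $u\preceq_{j,k}v$ means
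$(u,0)\preceq_{j,k}(v,0)$. This follows from $(u,p)\preceq_{j,k}(v,q)$ for any
$p,q$. We call $k$ the \emph{rank}.

Embeddings compose, so these relations are preorders. Gluing embeddings shows,
by induction on $j$, that they are compatible with concatenation, also when one
factor carries the distinguished position. For finite $X$ and a morphism
$\alpha$ from $X^*$ to a finite monoid, let $W_k(X,\eta,\alpha)$ be the set
$X^*$ with the colouring $\alpha$ and the preorders
$\preceq_{1,k},\dots,\preceq_{m,k}$.

\begin{lemma}\label{lem:logic}
Let $X$ be finite.
\begin{enumerate}
\item The $W_k(X,\eta,\alpha)$ form a tower, and their finite quotients are
computable.
\item Every $(u,p)$ has a \emph{witness set} $P\ni p$, of size bounded
independently of $(u,p)$, such that any $(j,k)$-embedding $h$ of $P$ into $v$
gives $(u,p)\preceq_{j,k}(v,h(p))$.
\item A language over $A$ is in $\Sigma^2_j[\eta]$ (resp.\ $\FO^2_j[\eta]$) if
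and only if it is upward closed under $\preceq_{j,k}$ (resp.\ a union of
$\equiv_{j,k}$-classes) for some $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. Describe $P\cup\{0,p,|u|+1\}$, where $|P|\le k$, by
the letters and $\equiv_{j-1,k}$-classes of its elements, the $\eta$-values
between consecutive elements, and the place of $p$. There are finitely many
descriptions. The existence of an embedding with $p\mapsto q$ depends only on
the description and on $(v,q)$. So the union of one set for each description is
a witness set.

The existence of such an embedding is expressed by a formula which walks from
$q$ to each endpoint, reusing two variables and testing
$\equiv_{j-1,k}$-classes on the way. This is a $\Sigma^2_j[\eta]$-formula.
Moreover, $(u,p)\preceq_{j,k}(v,q)$ holds if and only if each of these finitely
many formulas which is true at $(u,p)$ is true at $(v,q)$. Thus there are
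finitely many classes, they are effectively regular, and upward closed sets are
$\Sigma^2_j[\eta]$-definable.

Conversely, if a $\Sigma^2_j[\eta]$-formula holds at $(u,p)$, its outer
existential quantifiers have a set of witnesses whose size is bounded in terms
of the formula. For large $k$, a $(j,k)$-embedding of this set preserves the
atomic formulas and, by induction, the quantified subformulas from
$\FO^2_{j-1}[\eta]$, which have at most one free variable.
\end{proof}

\section{The hierarchy is decidable for finite classes}

\begin{theorem}\label{thm:main}
Membership, separation and covering are decidable for $\Sigma^2_m[\eta]$ and
$\FO^2_m[\eta]$, uniformly in $m\ge1$ and in the morphism $\eta$ to a finite
monoid.
\end{theorem}

\begin{corollary}
These three problems are decidable for all levels and half levels of
two-variable logic with between predicates and the constants $\min,\max$.
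Moreover, for every $\eta$, the least level containing a given
$\FO^2[\eta]$-definable language is computable.
\end{corollary}

The corollary follows by taking $\eta=\alf$, respectively by trying
$m=1,2,\dots$. The theorem is a consequence of the following statement.

\begin{proposition}\label{prp:main}
Given $m$, $\eta$ and $\alpha$, one can compute a model of the tower
$W_k(A,\eta,\alpha)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ recognize $L_0,\dots,L_r$, and let $Y$ be a model. By
Lemma~\ref{lem:logic}, the instance has no cover in $\Sigma^2_m[\eta]$ if and
only if for every $k$ there are $u_i\in L_i$ with $u_0\preceq_{m,k}u_i$ for all
$i$. By the definition of a model, this holds if and only if $Y$ has points
$y_i$ with colours in $\alpha(L_i)$ and $y_0\preceq_my_i$.

For $\FO^2_m[\eta]$ the same holds with equivalences in place of preorders. To
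transfer equivalent words $u_0,\dots,u_r$ to $Y$, simulate the infinite chain
which runs through them cyclically. As $Y$ is finite, the resulting chain
eventually stays in one $\equiv_m$-class.
\end{proof}

We prove Proposition~\ref{prp:main} in three stages: for the order alone, for
order and successor, and in general. The first two stages allow ordered
alphabets.

\subsection{Lemmas on subwords}

In this subsection and the next, $X$ is finite and $\eta$ is trivial. We call
$s$ a \emph{subword} of $w$ if it is letterwise $\preceq_1$-below a subsequence
of $w$. Let $\Sub_k(w)$ be the set of subwords of length at most $k$, and
$\down w$ the set of those of length one. We write $w\sim_kw'$ if
$\Sub_k(w)=\Sub_k(w')$; this is a congruence. Note that $u\preceq_{1,k}v$ means
$\Sub_k(u)\subseteq\Sub_k(v)$. For positions other than endpoints,
$(u,p)\equiv_{1,k}(v,q)$ means that $u_p\equiv_1v_q$, that the prefixes before
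these positions are $\sim_k$-equivalent, and that so are the suffixes after
them.

The first lemma is an ordered version of a lemma of Simon~\cite{Si}.

\begin{lemma}\label{lem:simon}
Let $k\ge1$ and let $z$ be nonempty. Then $wz\sim_kw$ if and only if
$w=w_k\cdots w_1$ with
$\down w_k\supseteq\dots\supseteq\down w_1\supseteq\down z$.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. Let $k\ge2$. Given such a factorization, let
$sa\in\Sub_k(wz)$ with the letter $a$ matched in $z$. By induction $s$ is a
subword of $w_k\cdots w_2$, and $a\in\down w_1$. So $sa\in\Sub_k(w)$.

Conversely, write $w=w'w_1$ with $w_1$ shortest such that
$\down w_1\supseteq\down z$. Some $a\in\down z$ lies below the first letter of
$w_1$ and below no later one. If $s\in\Sub_{k-1}(w)$, then $sa$ is a subword of
$wz$, hence of $w$, and so $s$ is a subword of $w'$. Thus $w'w_1\sim_{k-1}w'$
and induction applies.
\end{proof}

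A factorization $u=g_0x_1g_1\cdots x_ng_n$ into letters $x_i$ (the
\emph{markers}) and words $g_i$ (the \emph{gaps}) is \emph{$k$-neutral} if
every letter $y$ of every $g_i$ satisfies
\begin{equation}\label{eq:neutral}
x_1\cdots x_i\,y\sim_kx_1\cdots x_i
\qquad\text{and}\qquad
y\,x_{i+1}\cdots x_n\sim_kx_{i+1}\cdots x_n .
\end{equation}
Every prefix and every suffix of $u$ is then $\sim_k$-equivalent to the word of
its markers. Let $X^-$ be $X$ with the preorders $\preceq_2,\dots,\preceq_m$,
renumbered from $1$. We write $\preceq^-_{j,k}$ for the relations on words over
$X^-$.

\begin{lemma}\label{lem:dec}
Let $j\ge2$. For factorizations $u=g_0x_1\cdots x_ng_n$ and
$v=\tilde g_0\tilde x_1\cdots\tilde x_{\tilde n}\tilde g_{\tilde n}$, consider
the condition
\begin{equation}\label{eq:match}
n=\tilde n,\qquad x_i\preceq_j\tilde x_i,\qquad
g_i\preceq^-_{j-1,k}\tilde g_i\qquad\text{for all }i.
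\end{equation}
\begin{enumerate}
\item If two $k$-neutral factorizations satisfy \eqref{eq:match}, then
$u\preceq_{j,k}v$.
\item Every word has a \emph{canonical} $k$-neutral factorization, with $n$
bounded in terms of $k$ and $|X|$, with the following property. If
$u\preceq_{j,k}v$, then the canonical factorizations satisfy \eqref{eq:match},
and every $(j,k)$-embedding from $u$ to $v$ sends markers to the corresponding
markers and restricts to $(j-1,k)$-embeddings over $X^-$ from $g_i$ to
$\tilde g_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show by induction on $j$ that $(u,p)\preceq_{j,k}(v,q)$ whenever $p,q$
are corresponding markers or endpoints, or
$(g_i,p)\preceq^-_{j-1,k}(\tilde g_i,q)$. To embed a set of positions, glue
embeddings of the gaps and send markers to markers. We must check that
$\equiv_{j-1,k}$-classes are preserved. For $j=2$ this follows from neutrality,
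since $x_i\equiv_1\tilde x_i$. For $j>2$, condition \eqref{eq:match} holds for
$j-1$ in both directions, and induction applies.

(2) For $0\le p\le|u|$ let $o(p)=(\Sub_k(u[1,p]),\Sub_k(u(p,|u|]))$. The first
component increases and the second decreases. So $o$ takes boundedly many
values $o_0,\dots,o_n$, each on an interval. Declare $p$ a marker if
$o(p-1)\ne o(p)$. This factorization is $k$-neutral.

The pair $(o(p-1),o(p))$ is determined by the $\equiv_{1,k}$-class of $(u,p)$,
so $(j,k)$-embeddings preserve it. If $u\preceq_{j,k}v$, then $u\sim_kv$, so
the two sequences of values have the same first and last terms. Embedding each
marker of $u$ shows that values consecutive in $u$ are consecutive in $v$.
Hence the sequences coincide, and embeddings respect markers and gaps. By
induction on $j$, positions in corresponding gaps which are
$\equiv_{j-1,k}$-equivalent in $u,v$ are $\equiv^-_{j-2,k}$-equivalent in the
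gaps, and $g_i\equiv^-_{j-2,k}\tilde g_i$; for $j=2$ this is vacuous. So
embeddings restrict as claimed. This gives \eqref{eq:match}, as well as the
statement on positions needed for $j+1$.
\end{proof}

Let $S$ be a simulation from $X$ to a finite structure $\Lambda$, colours being
ignored. A \emph{labelling} of $u\in X^*$ is a word $u'\in\Lambda^*$ of the same
length with $u_p\mathrel Su'_p$ for $1\le p\le|u|$. It is \emph{$D$-dense} if,
whenever $x\mathrel S\lambda$, every factor of $u$ with $D$ occurrences of $x$
has a position labelled $\lambda$. The next lemma says that a dense labelling
can be transferred by prescribing boundedly many labels.

\begin{lemma}\label{lem:dense}
Given $K$ and $D$, let $k=KD|X|^2$. For every $j$ and every $D$-dense labelling
$u'$ of a word $u$ there is a set $P$ of positions, of size bounded
independently of $u$ and $u'$, with the following property. If
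$u\preceq_{j,k}v$, if $h$ is a $(j,k)$-embedding of $P$ into $v$, and if $v'$ is
any labelling of $v$ with $u'_p\preceq_jv'_{h(p)}$ for all $p\in P$, then
$u'\preceq_{j,K}v'$.
\end{lemma}

\begin{proof}
We first show that, for a $D$-dense labelling $w'$ of a word $w$,
\begin{equation}\label{eq:absorb}
wy\sim_kw\ \text{ and }\ y\mathrel S\lambda\quad\Longrightarrow\quad
w'\lambda\sim_Kw'.
\end{equation}
In the factorization of Lemma~\ref{lem:simon}, some $KD|X|$ consecutive factors
have the same set $B=\down w_i$. All later letters of $w$, and $y$, lie in $B$.
Split these factors into $K$ groups of $D|X|$. For $x\in B$, each group has $D$
occurrences of some $x'\succeq_1x$, so all labels of $x'$ occur in it. As $S$ is
a simulation, every label of $x$ is $\preceq_1$-below one of them. Extend the
first and the last group to the ends of $w$. Lemma~\ref{lem:simon} now gives
\eqref{eq:absorb}.

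We argue by induction on $j$. For $j=1$, let $P$ contain an occurrence of each
word of $\Sub_K(u')$. For $j\ge2$, take the canonical $k$-neutral factorization
of $u$. Let $P$ consist of its markers and of the sets given by induction for
its gaps, over $X^-$ and $\Lambda^-$. Factor $u'$ and $v'$ along the canonical
factorizations of $u$ and $v$. By Lemma~\ref{lem:dec}(2) and induction, these
factorizations satisfy \eqref{eq:match} at rank $K$.

By Lemma~\ref{lem:dec}(1), it remains to see that they are $K$-neutral. Let $w$
be the prefix of $u$ ending at the $i$th marker, and $w'$ its labelling. Every
letter $y$ of $g_i$ or $\tilde g_i$ satisfies $wy\sim_kw$. So
$w'\lambda\sim_Kw'$ for all labels $\lambda$ of $y$, by \eqref{eq:absorb}.
Induction on $i$ shows that $w'$ is $\sim_K$-equivalent to the word of the
first $i$ markers of $u'$, and hence to that of $v'$. This is the first half of
\eqref{eq:neutral} for both words. The second half is symmetric.
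\end{proof}

\subsection{Models for the order}

We use two known facts. An \emph{ideal} is a nonempty, downward closed and
directed subset of $X^*$ for the subword order. The ideals are the finite
products of sets $B^*$, with $B\subseteq X$ downward closed, and
$\{\varepsilon\}\cup\down x$; see~\cite{KP,GS}. Given such a product $I$, form a
word $I[k]$ by replacing $\{\varepsilon\}\cup\down x$ by $x$, and $B^*$ by $b^k$,
where the word $b$ lists $B$. If $t\in I$ has $I[k]$ as a subword, then
$\Sub_k(t)$ consists of all words of $I$ of length at most $k$.

The second fact is the decidability of boundedness for cost monadic logic, due
to Colcombet~\cite{Co}, in the following form. Let $\psi$ be a monadic
second-order sentence on finite words in which atomic formulas $|Z|\ge k$, for
set variables $Z$, may also occur positively. Then it is decidable whether for
every $k$ some word satisfies $\psi$.

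\begin{proposition}\label{prp:order}
For a finite structure $X$, trivial $\eta$ and any $\alpha\colon X^*\to M$, one
can compute a model of the tower $W_k(X,\eta,\alpha)$.
\end{proposition}

\begin{proof}
A model exists, and $W_k\sqsubseteq Y$ is decidable for given $k$ and $Y$. So it
suffices to decide whether a finite structure $Y$ is realizable.
Non-realizability is detected by trying each $k$. We show by induction on $m$
that realizability is also semi-decidable. For $m=0$ it just means that all
colours of $Y$ lie in $\alpha(X^*)$.

Let $m\ge1$. Split $Y$ into the connected components of $\preceq_2$, or into
singletons if $m=1$. For a component $C$ we define two kinds of letters.
\begin{itemize}
\item A \emph{marker letter} is a tuple $(x_y)_{y\in C}$ over $X$ such that
$y\preceq_jy'$ implies $x_y\preceq_jx_{y'}$ for $j\ge2$. Its entries are
$\equiv_1$-equivalent.
\item A \emph{gap letter} is a tuple $(s_y,B_y)_{y\in C}$ over $M\times2^X$ such
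that $C^-$, with these colours, is realizable in the tower
$W_k(X^-,\eta,\alpha\times\alf)$. By induction the gap letters can be computed.
\end{itemize}
A \emph{scheme} for $C$ is a word $\gamma_0\xi_1\gamma_1\cdots\xi_n\gamma_n$ of
gap letters $\gamma_i$ and marker letters $\xi_i$ whose value in $M$, in each
coordinate $y$, is the colour of $y$. Its \emph{trace} $x_1\cdots x_n$ is the
projection of $\xi_1\cdots\xi_n$ to one fixed coordinate. The scheme is
$k$-neutral if \eqref{eq:neutral} holds for all $i$ and all letters in the sets
$B_y$ of $\gamma_i$. We claim that $Y$ is realizable if and only if there are
ideals $I_C$ such that
\begin{enumerate}
\item[(a)] $I_C\subseteq I_{C'}$ whenever $y\preceq_1y'$ for some $y\in C$,
$y'\in C'$;
\item[(b)] for all $C$ and $k$, some $k$-neutral scheme for $C$ has a trace
which lies in $I_C$ and has $I_C[k]$ as a subword.
\end{enumerate}

Suppose that such ideals exist, and fix $k$. In the schemes given by (b),
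replace each gap letter by a tuple of words realizing it at rank $k$. This
gives a word $u_y$ of the right colour for each $y\in Y$. The preorders
$\preceq_j$ with $j\ge2$ are respected by Lemma~\ref{lem:dec}(1). Since $u_y$ is
$\sim_k$-equivalent to the trace, $\preceq_1$ is respected by (a).

Conversely, take homomorphisms $Y\to W_k$ for all $k$. There are finitely many
colourings of $C^-$ by $M\times2^X$. So, for large $k$, each one which is
realized at rank $k$ is realizable. By Lemma~\ref{lem:dec}(2), the canonical
factorizations of the images of $C$ then form a $k$-neutral scheme. Let
$t_{C,k}$ be its trace. By Higman's lemma~\cite{Hi} there is an infinite set of
ranks along which $t_{C,k}$ increases in the subword order, for all $C$ at
once. Let $I_C$ be the downward closure of this chain. In the situation of (a)
we have $\Sub_k(t_{C,k})\subseteq\Sub_k(t_{C',k})$ for all these ranks, which
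gives (a). Condition (b) holds because every word of $I_C$ is a subword of
almost all members of the chain, and neutrality passes to smaller ranks.

This proves the claim. Ideals can be enumerated, and (a) is decidable. By
Lemma~\ref{lem:simon}, each half of \eqref{eq:neutral} asks for at least $k$ cut
points with a regular property. So does the occurrence of $b^k$ as a subword of
a factor. The other requirements in (b) are regular. Hence (b) is decidable by
Colcombet's theorem.
\end{proof}

\subsection{Models for order and successor}

Let $(X_k)$ be a tower on a set $X$, coloured by a finite monoid $M$. Let
$\sigma\colon X^*\to\{1,0\}$ send only the empty word to $1$. Thus embeddings for
$\sigma$ preserve adjacency and non-adjacency. Let $T_k$ be the set $X^*$,
coloured by the product of the colours, with the preorders $\preceq_{j,k}$ for
the alphabet $X_k$ and the morphism $\sigma$.

\begin{proposition}\label{prp:suc}
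From a model $Y$ of $(X_k)$ one can compute a model of $(T_k)$.
\end{proposition}

\begin{proof}
Write $Y^n$ for the words of length $n$ over $Y$, compared letterwise and
coloured by the product. By Lemma~\ref{lem:wqo} there are $L\ge2$ and a finite
$Z_0$ such that $Y^L\sqsubseteq Z_0$, and $Z_0\to Y^n$ for infinitely many $n$.
The latter condition is decidable, since the homomorphisms $Z_0\to Y^n$ are the
words of length $n$ in a regular language over the alphabet $Y^{Z_0}$. So we can
find $L$ and $Z_0$ by search. Let $Z$ be the disjoint union of the
$Z_0\times Y^t$ for $0\le t<L$, again coloured by the product.

Fix $k_0$ with $X_{k_0}\sqsubseteq Y$; the algorithm does not need it. A
\emph{block} is a word over $X_{k_0}$ with length in $[L,2L)$. With words
compared letterwise, we have:
\begin{enumerate}
\item[(Z1)] there is a simulation $S$ from the blocks to $Z$;
\item[(Z2)] for all $K,\ell$ there is a homomorphism $\varphi$ from $Z$ to the
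words of length at least $\ell$ over $X_K$.
\end{enumerate}
For $k\ge L$, a word of length $n<L$ is related in $T_k$ only to words of length
$n$, and the relation is the letterwise one. So $Y^n$ is a model for these
words. From now on we restrict $T_k$ to words of length at least $L$.

Let $\#$ be a symbol related only to itself. The \emph{edge word} of
$z_1\cdots z_n\in Z^+$ is $(\#,z_1)(z_1,z_2)\cdots(z_n,\#)$, over the alphabet
$E=(Z\cup\{\#\})^2$ ordered componentwise. Let $V_k$ be $Z^+$, coloured by the
product, where two words are compared by comparing their edge words at rank $k$
for the \emph{trivial} morphism. The edge words of each colour form a regular
language. So Proposition~\ref{prp:order} computes a model $Y'$ of $(V_k)$. We
show that $Y'$ is a model of $(T_k)$.

\paragraph{Step 1: $V_{K+3}\to T_K$.}
Let $c=K+3$ and $\ell=\max(L,2mc)$. Take $\varphi$ from (Z2) and extend it to
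words. Pad each image on both sides by $\varphi(\#)=\#^\ell$, identifying its
endpoints with the adjacent padding positions. An edge $(z,z')$ then covers a
factor $\varphi(z)\varphi(z')$. Call a position \emph{$j$-central} for this edge
if it lies in $\varphi(z)$ at an offset greater than $jc$, or in $\varphi(z')$ at
an offset at most $\ell-jc$. Offsets are counted from $1$.

Let $u,v$ be the images of two words of $Z^+$. We claim: if $e,\tilde e$ are
$\preceq_{j,K+2}$-related positions of their edge words, $p$ is $j$-central for
$e$, and $q$ is at the same place in the factor covered by $\tilde e$, then
$(u,p)\preceq_{j,K}(v,q)$.

We use induction on $j$. Let $|P|\le K$. If $p$ lies in the left half of $e$,
consider the offsets in $((j-1)c,jc]$. Otherwise consider those in
$(\ell-jc,\ell-(j-1)c]$. One of these $c$ offsets, say $t$, is not the offset of
$p$, of an endpoint, or of an element of $P$. Cut every factor $\varphi(z)$ at
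offset $t$. This assigns each of these positions to an edge for which it is
$(j-1)$-central, and it assigns $p$ to $e$. Embed these edges with
$e\mapsto\tilde e$, and move the positions along with them. Positions assigned
to one edge keep their distance. Positions assigned to different edges keep
their order, and are separated by a position of offset $t$ in both words.
Letters increase for $\preceq_j$, and $\equiv_{j-1,K}$-classes are preserved by
induction. This proves the claim.

If two edge words are related at rank $K+3$, their first letters are related
positions at rank $K+2$. The claim for $p=0$ shows that $\varphi$ is a
homomorphism. In particular, $Y'$ is realizable in $(T_k)$.

\paragraph{Step 2: dense tilings.}
In Steps 2 and 3, letters are taken in the finite quotient of $X_{k_0}$. A
\emph{tile} is an occurrence of a block $b$ together with some $z$ such that
$b\mathrel Sz$. A \emph{tiling} of $u$ is a factorization into tiles. It spells a
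word of $Z^+$ of the same colour as $u$. Every word of length at least $L$ has a
tiling.

The \emph{window word} $\bar u$ has one letter for each $p\in\{0,\dots,|u|\}$,
namely $u(p-2L,p+2L]$, padded by $\#$. Windows are compared letterwise. Let
$\Lambda=E\cup\{\bot\}$, with $\bot$ related only to itself. Relate every window
to $\bot$. Relate it also to $(z,z')$ if its left half ends in a block $b$ with
$b\mathrel Sz$ and its right half begins with a block $b'$ with
$b'\mathrel Sz'$; a half consisting of padding gives the component $\#$. By (Z1)
this is a simulation from windows to $\Lambda$. A tiling of $u$ induces a
labelling of $\bar u$: boundaries of tiles get the corresponding edge, and all
other places get $\bot$. The tiling is \emph{$D$-dense} if this labelling is.

We claim that for each $n$ there is $D(n)$ with the following property. Suppose
that at most $n$ disjoint tiles are prescribed in a word, and that all maximal
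uncovered factors have length at least $L$. Then these tiles extend to a
$D(n)$-dense tiling.

Let $\Delta=10L|\Lambda|$. For each window $x$ and each edge $\lambda$ related to
it, list the pairs $(p,\lambda)$ such that $x$ is the window at $p$. Cut this
list into consecutive classes of size $2\Delta$, discarding the remainder. Join
two pairs if their positions are at distance less than $5L$. This graph has
maximum degree at most $\Delta$. By Haxell's theorem~\cite{Ha}, a graph of
maximum degree at most $\Delta$ whose vertices are partitioned into classes of
size $2\Delta$ has an independent set meeting every class. From such a set,
remove the pairs within distance $3L$ of a prescribed tile or of an endpoint.
Their number has a bound $n'$ depending only on $n$ and $L$. At each remaining
pair $(p,\lambda)$, place two tiles which produce the label $\lambda$. The
uncovered factors still have length at least $L$, and we tile them arbitrarily.
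Any $2\Delta(n'+2)$ consecutive occurrences of $x$ contain $n'+1$ full classes
for $\lambda$, hence a position labelled $\lambda$. Also, one of any two adjacent
labels is $\bot$, as $L\ge2$. So we may take $D(n)=2\Delta(n'+2)$.

\paragraph{Step 3: transferring a tiling.}
We claim that for all $K,D$ there are $k,D'$ with the following property. If
$u\preceq_jv$ in $T_k$ and a $D$-dense tiling of $u$ spells $\zeta$, then some
$D'$-dense tiling of $v$ spells a word $\zeta'$ with $\zeta\preceq_j\zeta'$ in
$V_K$.

Apply Lemma~\ref{lem:dense} to the labelling of $\bar u$. It gives a rank $k_1$
and a set $P$ of bounded size. Select the first tile, the last tile, and all
tiles containing $p$ or $p+1$ for some $p\in P$. Let $Q$ be the set of positions
within distance $2L$ of a selected tile. Choose $k$ larger than $k_0$, than
$(4L+1)(k_1+1)$, and than the bound on $|Q|$. Let $h$ be a $(j,k)$-embedding of
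$Q$ into $v$.

The map $h$ is a translation on consecutive positions. So it sends the block of
each selected tile to a block which is letterwise $\preceq_j$-above it. Use (Z1)
to make this block a tile whose letter in $Z$ is $\preceq_j$-above the original
one. Two selected tiles which are not adjacent have at least $L$ positions of
$Q$ between them. Hence Step~2 extends the new tiles to a $D'$-dense tiling of
$v$, with $D'$ independent of the words. For $p\in P$, the label at $h(p)$ is
$\preceq_j$-above the label at $p$.

In general, a $(j,k)$-embedding of the $2L$-neighbourhood of a set restricts to
a $(j,k_1)$-embedding of this set from $\bar u$ to $\bar v$ for the trivial
morphism, and $(u,p)\preceq_{j,k}(v,q)$ implies
$(\bar u,p)\preceq_{j,k_1}(\bar v,q)$. Indeed, the first statement for $j$
follows from the second for $j-1$, and it implies the second for $j$ by the
choice of $k$. So Lemma~\ref{lem:dense} applies, and the two labellings are
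$\preceq_{j,K}$-related. Embeddings distinguish $\bot$ from the other labels. By
induction on $j$, the relation therefore survives the erasure of all letters
$\bot$. What remains are the edge words of $\zeta$ and $\zeta'$.

\paragraph{Concluding the proof.}
Let $Y''$ be some model of $(T_k)$, and fix $K$ with $V_K\sqsubseteq Y'$. Let
$S_t\subseteq Y''\times Y'$ consist of the pairs of equal colour from which any
$t$ successive steps in $Y''$ can be answered in $Y'$, one at a time, as in a
simulation. Apply Step~3 $t$ times, starting with $D=D(0)$. Let $k$ be the
largest rank obtained, and take a homomorphism $Y''\to T_k$. Starting from a
dense tiling of the image of a point $y$, we can answer $t$ steps from $y$ in
$V_K$, and hence in $Y'$. So $S_t$ relates every point of $Y''$ to some point of
$Y'$. The finite relations $S_t$ decrease, and their limit is a simulation. Thus
$T_k\sqsubseteq Y''\sqsubseteq Y'$ for some $k$.
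\end{proof}

\subsection{Proof of Proposition~\ref{prp:main}}

Replacing $\alpha$ by $\alpha\times\eta$, we may assume that $\alpha(u)$
determines $\eta(u)$. Call $F\subseteq N$ \emph{closed} if $1\in F$ and
$st\in F$ implies $s,t\in F$. By induction on the closed set $F$, we compute a
model for the restriction of the tower to $\eta^{-1}(F)$.

The least closed set is the group of units $G$. For $u\in\eta^{-1}(G)$, attach
to each letter the value of the prefix before it. Words with different values
are unrelated. For words of the same value, a map preserving letters preserves
the values of infixes if and only if it preserves those of prefixes. The
correctly annotated words of a given value form a regular language. So
Proposition~\ref{prp:order} applies.

Now let $F\ne N$ be closed and let $J$ be a maximal $\mathcal J$-class outside
$F$. Then $F'=F\cup J$ is closed. Given a model for $F$, we compute one for
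$F'$.

\paragraph{Breaks.}
Let $\eta(u)\in F'$. For $1\le p\le|u|+1$, let $f(p)$ be the least
$r\in[p,|u|]$ with $\eta(u[p,r])\in J$, or $|u|+1$ if there is none. The function
$f$ is nondecreasing. Call $p\le|u|$ a \emph{break} if $f(p)<f(p+1)$. We have:
\begin{enumerate}
\item[(B1)] $p$ is a break if and only if $f(p)\le|u|$ and
$\eta(u(p,f(p)])\in F$.
\item[(B2)] For $p<q$, no break lies strictly between $p$ and $q$ if and only if
$\eta(u(p,f(q)))\in F$.
\item[(B3)] A factor containing $|N|+1$ breaks has its value in $J$.
\end{enumerate}
Property (B1) restates the definition, and both sides of (B2) say that
$f(p+1)=f(q)$. For (B3), let $p_0<\dots<p_t$ be breaks with $p_t\le f(p_0)$. Then
$f(p_i)$ is determined by $\eta(u[p_i,p_t))$ and the suffix starting at $p_t$.
The $f(p_i)$ are distinct, so $t<|N|$.

If an embedding $h$ is defined at $p$ and $f(p)$, then $h(f(p))=f(h(p))$. By (B1)
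and (B2), an embedding of $P\cup f(P)$ therefore preserves, in both directions,
whether an element of $P$ is a break and whether there is a break between two
elements of $P$.

\paragraph{Encoding.}
Let $X=N\times\eta^{-1}(F)\times(A\cup\{\varepsilon\})$. Define $X_k$ by
comparing the middle components by $\preceq_{j,k}$ and the others by equality.
With the colours $(s,\alpha(w),a)$, this tower has a model which we know by
induction. We call the letters of $X$ \emph{pieces}. For
\[
\xi=(s_0,w_0,a_1)(s_1,w_1,a_2)\cdots(s_n,w_n,\varepsilon),\qquad a_i\in A,
\]
put $\dec(\xi)=w_0a_1\cdots a_nw_n$. Let $c=|N|+2$. Call $\xi$ \emph{valid} if
$\eta(\dec(\xi))\in F'$, each $s_i$ is the value of the prefix before $w_i$, and
any $c$ consecutive pieces spell a word with value in $J$. If $\eta(u)\in F'$,
factor $u$ at its breaks $a_1,\dots,a_n$. By (B2) and (B3), this gives a valid
word $\enc(u)$ with $\dec(\enc(u))=u$.

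Validity and the value $\alpha(\dec(\xi))$ are recognized from the colours of the
pieces by a morphism to a finite monoid. So Proposition~\ref{prp:suc} computes a
model for the tower of valid words, compared as in $T_k$ and coloured by
$\alpha\circ\dec$. It remains to show that, for each $k$, both $\enc$ and $\dec$
are homomorphisms from some rank $k'$ to rank $k$. We regard the right endpoint
of a word as the final letter of its last piece.

\paragraph{The map $\enc$.}
Let $p^*$ be the piece containing $p$, and let $0^*=0$. We show by induction on
$j$ that, for large $k'$, $(u,p)\preceq_{j,k'}(v,q)$ implies
$(\enc(u),p^*)\preceq_{j,k}(\enc(v),q^*)$. We also show that if $p$ lies in the
middle component $w$ of its piece, then $q$ lies in the middle component
$\tilde w$ of its piece and $(w,p)\preceq_{j,k}(\tilde w,q)$.

Select $p^*$ and at most $k$ further pieces. Let $P$ contain, for each selected
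piece, the two breaks or endpoints enclosing its middle component $w$, and a
witness set for $w$, or for $(w,p)$ if $p$ lies in $w$. Its size is bounded by
Lemma~\ref{lem:logic}(2). Take a $(j,k')$-embedding of $P\cup f(P)$ with
$p\mapsto q$. It sends each selected piece into a piece of $v$ with the same
first and third components. It preserves order, adjacency and non-adjacency of
pieces, and being the first or the last piece.

By induction it preserves the $\equiv_{j-1,k}$-classes of the positions in the
encodings. In particular $w\equiv_{j-1,k}\tilde w$ for corresponding middle
components. Again by induction, it preserves the classes of positions inside
these components. So it restricts to $(j,k)$-embeddings of the witness sets.
This gives $w\preceq_{j,k}\tilde w$ and, where applicable,
$(w,p)\preceq_{j,k}(\tilde w,q)$. Thus we have a $(j,k)$-embedding of the selected
pieces, as required.

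\paragraph{The map $\dec$.}
Let $k'=(k+2)(c+1)$, and let $u=\dec(\xi)$ and $v=\dec(\tilde\xi)$ with
$\xi,\tilde\xi$ valid. Consider two pieces which are $\preceq_{j,k'}$-related
positions of $\xi$ and $\tilde\xi$. Let $p,q$ be their final letters, or
$\preceq_{j,k}$-related positions of their middle components. We show by
induction on $j$ that $(u,p)\preceq_{j,k}(v,q)$. Applied to the last pieces, this
shows that $\dec$ is a homomorphism from rank $k'+1$ to rank $k$.

Let $|P|\le k$. Embed the pieces meeting $P\cup\{p,|u|+1\}$ together with the $c$
pieces following each of them, sending the piece of $p$ to that of $q$. Inside
the middle components use $(j,k)$-embeddings, with $p\mapsto q$. The resulting
map preserves order, letters and values of prefixes. By induction it preserves
$\equiv_{j-1,k}$-classes.

It remains to compare the values of the factors lying strictly between two
pieces which meet $P\cup\{p,|u|+1\}$. If there are fewer than $c$ pieces in
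between, they are all embedded consecutively, and the values agree. Otherwise
the two values are $tz$ and $t\tilde z$, where $t\in J$ is the common value of the
first $c$ pieces. Let $s$ be the common value of the preceding prefixes. Then
$stz=st\tilde z$, as both are the first component of the next piece. Since
$t,st\in J$ and $N$ is finite, $t=rst$ for some $r\in N$. Hence $tz=t\tilde z$.
This completes the proof of Proposition~\ref{prp:main}. \qed

\section{The hierarchy can be undecidable for infinite classes}

\begin{theorem}\label{thm:undec}
There is a prevariety $\calC$ over a five-letter alphabet which has decidable
covering, and for which membership in $\Sigma^2_2[\calC]$ and in
$\FO^2_2[\calC]$ is undecidable.
\end{theorem}

Sets of primes are a familiar source of undecidability for classes of finite
monoids; see for instance~\cite{AS}. Here the primes will be visible only on
words whose runs are all long. A covering instance cannot insist on such words,
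but a failure of definability may require them.

\subsection{The class}

Let $p_1,p_2,\dots$ be a computable enumeration of an undecidable set of odd
primes, and let $A=\{a,b,c,\bar c,d\}$. Write a word as
$\rho_0b\rho_1\cdots b\rho_r$, where the \emph{runs} $\rho_i$ contain no $b$. The
\emph{inner} runs are $\rho_1,\dots,\rho_{r-1}$. The word is \emph{$t$-sparse} if
all inner runs have length at least $2^t$. Put $u\approx_nv$ if
\begin{itemize}
\item $|u|_b$ and $|v|_b$ are equal up to threshold $2$;
\item the lengths of the first runs are equal up to threshold $2^n$, and so are
those of the last runs;
\item for $1\le t\le n$, either neither word is $t$-sparse, or both are and
$|u|_b\equiv|v|_b\pmod{p_t}$.
\end{itemize}
These are congruences of finite index, and $\approx_{n+1}$ refines $\approx_n$.
Let $\eta_n$ be the quotient morphism, and let $\calC$ consist of the languages
recognized by some $\eta_n$.

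\begin{lemma}\label{lem:cover}
The prevariety $\calC$ has decidable covering.
\end{lemma}

\begin{proof}
Let $\alpha\colon A^*\to M$ recognize $L_0,\dots,L_r$. There is no cover if and
only if, for every $n$, some $\approx_n$-class meets all the $L_i$. We show that
it suffices to test one $n_0\ge1$ with $2^{n_0-1}\ge|M|$.

Let $u_0,\dots,u_r$ be $\approx_{n_0}$-equivalent and let $n\ge n_0$. In a run of
length at least $|M|$ we can delete or repeat a nonempty factor of length at
most $|M|$ without changing the value under $\alpha$. If the first runs have
length at least $2^{n_0}$, lengthen them beyond $2^n$. Treat the last runs
likewise. If the words have inner runs and are $n_0$-sparse, shorten one inner
run in each to a length in $[2^{n_0-1},2^{n_0})$. The conditions for $t<n_0$ are
unaffected. Now either no word is $n_0$-sparse, or all have the same number, at
most one, of letters $b$. So the new words are $\approx_n$-equivalent.
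\end{proof}

\subsection{Proof of Theorem~\ref{thm:undec}}

The \emph{label} of a run is its number of letters $c$ not preceded in the run
by $\bar c$. Let $p$ be an odd prime. A word is \emph{correct} if each $\rho_i$
has label $i\bmod p$. An occurrence of $d$ has the label of its run. Let $L_p$ be
the regular language of correct words in which some $d$ has label $0$, and
every $d$ of label $1$ is preceded by a $d$ of label $0$. We show that
$L_p\in\Pi^2_2[\calC]$ if $p$ is enumerated, and that $L_p\notin\FO^2_2[\calC]$
otherwise. With Lemma~\ref{lem:cover}, this proves the theorem.

\paragraph{Case 1: $p=p_t$.}
With $\eta_t$, adjacency and the absence of $b$ between two positions are
quantifier-free. A run has label at least $s\ge1$ if and only if it contains a
$c$ preceded in the run by $s-1$ letters $c$ and by no $\bar c$. Equivalently, it
contains $s$ letters $c$, and each of its letters $\bar c$ is preceded in the run
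by $s$ letters $c$. So the label of the run following a given position is
definable both in $\Sigma^2_2$ and in $\Pi^2_2$. Correctness says that the first
label is $0$ and that consecutive labels increase by one modulo $p$. It is
therefore in $\Pi^2_2$.

On correct words, a $d$ at position $y$ has label $s$ if and only if one of the
following holds.
\begin{itemize}
\item The prefix before $y$ is $t$-sparse and has $s$ letters $b$ modulo $p$.
\item Some $b$ at a position $x<y$ ends an inner run of length less than $2^t$
and of some label $s'$, and the factor between $x$ and $y$ is $t$-sparse and has
$s-s'-1$ letters $b$ modulo $p$.
\end{itemize}
Each condition is sufficient. If the prefix is not $t$-sparse, its last short
inner run gives the second one. A short run can be spelled out by successor
steps, so both conditions are in $\Sigma^2_1[\eta_t]$. It follows that
$L_p\in\Pi^2_2[\eta_t]$.

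\paragraph{Case 2: $p$ is not enumerated.}
Fix $n$ and $k$, and write $\preceq_j$ for $\preceq_{j,k}$ with respect to
$\eta_n$. Choose $\omega\ge2$ such that $w^\omega\equiv_2w^{2\omega}$ for all $w$.
We use the standard inequality for polynomial closure (cf.~\cite{PW}): for
$j\in\{1,2\}$,
\begin{equation}\label{eq:pol}
ee\equiv_je,\quad z\equiv_{j-1}e,\quad\eta_n(z)=\eta_n(e)
\qquad\Longrightarrow\qquad e\preceq_jeze .
\end{equation}
Indeed, any $k$ positions of $e^{k+1}$ avoid some copy of $e$, say the $i$th.
Replacing it by $e^{k+2-i}ze^i$ embeds them into $e^{k+1}ze^{k+1}$.

Suppose that $z,z'$ are both as in \eqref{eq:pol}, and put $f=eze$ and $g=ez'e$.
Modulo $\equiv_j$, the word $e$ is an identity for $f$ and $g$, and it lies below
both. So we may insert factors $f$ and $g$ freely, and for $s\ge0$,
\[
(gf)^\omega\preceq_jf^s(gf)^\omega\preceq_j(gf)^{\omega+s}\preceq_j(gf)^\omega,
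\qquad
(fg)^\omega\preceq_jg(fg)^\omega f\preceq_j(gf)^\omega .
\]
By symmetry we obtain
\begin{equation}\label{eq:swap}
f^s(gf)^\omega\equiv_j(gf)^\omega\equiv_j(fg)^\omega .
\end{equation}

First take $j=1$, $e=a^\omega$, $z=ece$ and $z'=e\bar ce$. The runs
$R_s=f^s(gf)^\omega$ are all $\equiv_1$-equivalent, have length at least $2^n$, and
$R_s$ has label $s$. Let $r=R_0b$ and $Q=p_1\cdots p_n$. Then
$\eta_n(r^{\omega+Q})=\eta_n(r^\omega)$, so \eqref{eq:pol} gives
$r^\omega\preceq_1r^{\omega+Q}$. Iterating $\omega$ times returns to $r^\omega$.
Hence $r^\omega\equiv_1r^{\omega+Q}$.

Since $p\nmid Q$, for $s=0,1,2$ there is a multiple $i_s\ge\omega$ of $Q$ with
$i_s\equiv s\pmod p$. Let $H$ be a multiple of $p$ larger than all $i_s+\omega$.
Let $x_s$ be the product of the $R_{i\bmod p}\,b$ for $0\le i<H$, with a $d$
appended to the run numbered $i_s$. Then
$x_s\equiv_1r^{i_s}(R_0db)\,r^{H-i_s-1}$, and therefore
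$x_0\equiv_1x_1\equiv_1x_2$.

Now take $j=2$, $e=x_2^\omega$, $z=x_0x_2^{\omega-1}$ and $z'=x_1x_2^{\omega-1}$.
All products of the $x_s$ are correct, and the $d$ in $x_s$ has label $s$. So
$(fg)^\omega\in L_p$ and $(gf)^\omega\notin L_p$. By \eqref{eq:swap} these two
words are $\equiv_2$-equivalent. As $n$ and $k$ were arbitrary,
Lemma~\ref{lem:logic} gives $L_p\notin\FO^2_2[\calC]$. \qed

\section{Conclusion}

For every finite prevariety of infix predicates, all levels and half levels of
the two-variable alternation hierarchy have decidable membership, separation
and covering. For arbitrary prevarieties with decidable covering, even
membership at level two can be undecidable, although membership in the full
two-variable logic is decidable by~\cite{PZtl}.

Our algorithm terminates by a well-quasi-order argument. Unlike~\cite{KW}, we
obtain neither identities nor a complexity bound. Also, Theorem~\ref{thm:main}
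does not contain the results of~\cite{DP,PRW,Pl} for infinite classes of group
languages. We do not know whether, for such a class, decidable separation
always implies decidable covering at every level.

\end{document}
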